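# Order given index: a short proof of Moree's theorem on multiplicative orders in residue classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moree determined the average over primes $p$ of the proportion of elements of $\mathbb F_p^*$ whose order lies in a given residue class, and related it to the same average for the index. We give a short proof of all seven parts of his theorem, with the same uniform error term. The main point is that, once the index is given, the distribution of the order modulo $d$ is known up to a constant factor, and this factor is fixed because probabilities add up to one. The explicit formulas then follow by finite counting, without Euler products and without computing the distribution of the index.

## 1. Introduction

Throughout, $p,q,\ell$ are primes, $a$ is an integer, $d,m,t$ are positive integers, and $x\ge2$. We write $(a,d)$ for the greatest common divisor, with $(0,d)=d$, and $[m,d]$ for the least common multiple. Put $\gamma(d)=\prod_{\ell\mid d}\ell$ and $\operatorname{Li}(x)=\int_2^x du/\log u$.

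The *index* of $y\in\mathbb F_p^*$ is $(p-1)/\operatorname{ord}(y)$. Let $\delta(p;a,d)$ and $\rho(p;a,d)$ be the proportions of elements of $\mathbb F_p^*$ whose order, respectively index, is congruent to $a$ modulo $d$. The *mean* of a function $F$ on the primes is $\lim_{x\to\infty}\pi(x)^{-1}\sum_{p\le x}F(p)$.

**Theorem 1** (Moree [1, Theorem 1]). *The functions $\delta(p;a,d)$ and $\rho(p;a,d)$ have means $\delta(a,d)$ and $\rho(a,d)$, and the following hold.*

**(i)** *For every $B>0$,*
$$\sum_{p\le x}\delta(p;a,d)=\delta(a,d)\operatorname{Li}(x)+O_B\Big(\frac{x}{\log^Bx}\Big),$$
*where the implied constant depends only on $B$, and*
$$\delta(a,d)=\sum_{\substack{t\ge1\\(1+ta,d)=1}}\ \sum_{\substack{m\ge1\\(m,d)\mid a}}\frac{\mu(m)}{tm\,\varphi(t[m,d])}.$$

**(ii)** *We have*
$$\delta(a,d)=\frac{\varphi((a,d))}{(a,d)}\sum_{\substack{t\ge1\\(1+ta,d)=1}}\ \sum_{\substack{m\ge1\\(m,d)=1}}\frac{\mu(m)}{tm\,\varphi(tmd)}.$$

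**(iii)** *If $d\mid d_1$ and $\gamma(d_1)=\gamma(d)$, then $\delta(a,d_1)=\frac d{d_1}\delta(a,d)$.*

**(iv)** *We have $\delta(0,d)=\frac1d\prod_{\ell\mid d}(1-\ell^{-2})^{-1}$. Moreover, $\delta(d,2d)$ equals $\frac12\delta(0,2d)$ for odd $d$, and $\delta(0,2d)$ for even $d$.*

**(v)** *For $s\ge1$, $\delta(a,2^s)$ equals $2^{2-s}/3$ for even $a$, and $2^{1-s}/3$ for odd $a$.*

**(vi)** *If $q\nmid a$, then*
$$\delta(a,q)=\frac{q^2}{(q-1)(q^2-1)}-\frac{q}{q^2-q-1}\,\rho\Big(-\frac1a,q\Big).$$

**(vii)** *With $W_d(a)=\{0\le\alpha<d:(1+\alpha a,d)=1\}$,*
$$\delta(a,d)=\frac{\varphi((a,d))}{(a,d)\,\varphi(d)\prod_{\ell\mid d}\big(1-\frac1{\ell(\ell-1)}\big)}\sum_{\alpha\in W_d(a)}\rho(\alpha,d)\prod_{\ell\mid(\alpha,d)}\frac{\ell^2-\ell-1}{\ell^2-1}.$$

### Previous work

The only earlier proof I know is Moree's. His later papers [2, 3, 4] quote [1] for these averages. They treat the harder problem of a fixed rational base under the Generalized Riemann Hypothesis; see [5] for number fields.

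Moree proves (i) by truncating a double sum and estimating the discarded ranges and the tail of the series. He obtains (ii) and (iv) by rearranging that series. For (vi) and (vii) he needs a separate theorem [1, Theorem 4], which evaluates $\rho(a,d)$ through an Euler product involving Artin's constant. He then computes a second Euler product for $\delta(a,d)$ and compares the two.

### What is new

We study order and index together. For any set $T$ of positive integers, let $J(p;T,a,d)$ be the proportion of elements of $\mathbb F_p^*$ with index in $T$ and order congruent to $a$ modulo $d$. Proposition 4 shows that it has a mean $J(T,a,d)$. Thus $\rho(T):=J(T,0,1)$ is the mean proportion of elements with index in $T$.

For an integer $\alpha$, define
$$w_\ell(\alpha,a)=\begin{cases}0&\text{if }\ell\mid1+\alpha a,\\ 1-1/\ell&\text{if }\ell\mid a,\\ 1&\text{otherwise,}\end{cases}
\qquad
z_\ell(\alpha)=\begin{cases}(\ell^2-1)/\ell^2&\text{if }\ell\mid\alpha,\\ (\ell^2-\ell-1)/\ell^2&\text{if }\ell\nmid\alpha.\end{cases}$$
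Then $z_\ell(\alpha)$ is positive and is the average of $w_\ell(\alpha,a)$ over $a$ modulo $\ell$. Also
$$\prod_{\ell\mid d}w_\ell(\alpha,a)=\begin{cases}\varphi((a,d))/(a,d)&\text{if }(1+\alpha a,d)=1,\\0&\text{otherwise.}\end{cases}\tag{1}$$

**Theorem 2** (order given index). *If every element of $T$ is congruent to $\alpha$ modulo $\gamma(d)$, then*
$$J(T,a,d)=\frac{\rho(T)}{d}\prod_{\ell\mid d}\frac{w_\ell(\alpha,a)}{z_\ell(\alpha)}.$$

I have not found this refinement stated in the literature, although it could also be extracted from Moree's computations. Here it replaces them. The proof of Theorem 1 becomes simpler in three ways.

1. One termwise error bound covers order and index simultaneously. No sum is truncated, and no divisor or tail estimate is needed.
2. Parts (i) and (ii) come from two finite expansions of the same function, so there is no need to transform one series into the other.
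3. Parts (iii)–(vii) follow from the single finite formula (7), which is obtained by normalisation. Neither Euler product appears, and the series for $\delta$ and $\rho$ are never evaluated.

Sorting elements by index, expanding by the Möbius function and identifying the resulting residue classes are taken from [1]. The method goes back to the classical evaluation of $\sum_{p\le x}\varphi(p-1)/(p-1)$; see Stephens [6]. Normalisation is used in a special case, namely a prime modulus $q$ and primes $p\equiv1\pmod q$, in [2, §4.2].

### The external input

Like Moree, we use the Siegel–Walfisz theorem [7, §11.3]. Let $\pi(x;C)$ count the primes $p\le x$ in a set $C$. The theorem says that, for each $A>0$ and every reduced residue class $C$ of modulus $k\le\log^{2A}x$,
$$\pi(x;C)=\frac{\operatorname{Li}(x)}{\varphi(k)}+O_A\Big(\frac{x}{\log^Ax}\Big).$$
We also use the elementary inequality $\varphi(k)\ge\sqrt{k/2}$, which holds because $\varphi(\ell^j)^2\ge\ell^j$ for every prime power other than $2$. No result of [1] is used.

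## 2. Averaging over primes: parts (i) and (ii)

Let $C$ be a residue class or the empty set. Put $\kappa(C)=1/\varphi(k)$ if $C$ is a reduced class modulo $k$, and $\kappa(C)=0$ otherwise.

**Lemma 3.** *For all $t,m\ge1$, let $|c_{t,m}|\le1$, and let $C_{t,m}$ be either empty or a residue class contained in $1+tm\mathbb Z$. Define the finite sum*
$$F(p)=\sum_{t,m:\ p\in C_{t,m}}\frac{c_{t,m}}{tm}.$$
*Then, for every $B>0$,*
$$\sum_{p\le x}F(p)=\operatorname{Li}(x)\sum_{t,m}\frac{c_{t,m}\,\kappa(C_{t,m})}{tm}+O_B\Big(\frac x{\log^Bx}\Big),$$
*with an implied constant depending only on $B$. The series converges absolutely and is the mean of $F$.*

*Proof.* Put $\Delta(C)=|\pi(x;C)-\kappa(C)\operatorname{Li}(x)|$. For every $C$, whatever its modulus $k$,
$$\Delta(C)\ll_B x/\log^{2B}x.\tag{2}$$
Indeed, if $C$ is empty or not reduced, then $\Delta(C)\le1$. If $C$ is reduced and $k\le\log^{4B}x$, then (2) is the Siegel–Walfisz theorem. For larger $k$ it follows from the trivial bound $\Delta(C)\ll1+x/\sqrt k$.

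Since $C_{t,m}\subseteq1+tm\mathbb Z$, we have $\pi(x;C_{t,m})\le x/(tm)$ and $\kappa(C_{t,m})\le\sqrt{2/(tm)}$. Hence the series converges absolutely, and $\Delta(C_{t,m})\ll x/\sqrt{tm}$. Taking the geometric mean of this bound and (2) gives
$$\sum_{t,m}\frac{\Delta(C_{t,m})}{tm}\ll_B\frac{x}{\log^Bx}\sum_{t,m}\frac1{(tm)^{5/4}}\ll\frac x{\log^Bx}.$$
This proves the estimate. To identify the mean, take $B=2$ and divide by $\pi(x)\sim\operatorname{Li}(x)$. ∎

**Proposition 4.** *For every $B>0$, uniformly in $T$, $a$ and $d$,*
$$\sum_{p\le x}J(p;T,a,d)=J(T,a,d)\operatorname{Li}(x)+O_B\Big(\frac x{\log^Bx}\Big),$$
*where the mean $J(T,a,d)$ is given by both of the formulas*
$$J(T,a,d)=\sum_{\substack{t\in T\\(1+ta,d)=1}}\ \sum_{\substack{m\ge1\\(m,d)\mid a}}\frac{\mu(m)}{tm\,\varphi(t[m,d])},\tag{3}$$
$$J(T,a,d)=\frac{\varphi((a,d))}{(a,d)}\sum_{\substack{t\in T\\(1+ta,d)=1}}\ \sum_{\substack{m\ge1\\(m,d)=1}}\frac{\mu(m)}{tm\,\varphi(tmd)}.\tag{4}$$

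*Proof.* If $p-1=tn$, then exactly $\varphi(n)$ elements of the cyclic group $\mathbb F_p^*$ have index $t$ and order $n$. Therefore
$$J(p;T,a,d)=\sum_{\substack{tn=p-1\\ t\in T,\ n\equiv a\ (\mathrm{mod}\ d)}}\frac1t\cdot\frac{\varphi(n)}n.\tag{5}$$
For $n\equiv a\pmod d$, the factors with $\ell\mid d$ in $\varphi(n)/n=\prod_{\ell\mid n}(1-1/\ell)$ have product $\varphi((a,d))/(a,d)$. Expanding either all the factors, or only those with $\ell\nmid d$, gives
$$\frac{\varphi(n)}n=\sum_{m\mid n}\frac{\mu(m)}m=\frac{\varphi((a,d))}{(a,d)}\sum_{\substack{m\mid n\\(m,d)=1}}\frac{\mu(m)}m.\tag{6}$$
Inserting either expansion into (5) produces a function of the form in Lemma 3, with
$$C_{t,m}=\{1+tn:\ n\in\mathbb Z,\ m\mid n,\ n\equiv a\ (\mathrm{mod}\ d)\}.$$
In the first case $c_{t,m}=\mu(m)$ for $t\in T$. In the second, $c_{t,m}=\mu(m)\varphi((a,d))/(a,d)$ for $t\in T$ and $(m,d)=1$. All other coefficients are zero.

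By the Chinese remainder theorem, $C_{t,m}$ is nonempty exactly when $(m,d)\mid a$, and it is then a class modulo $t[m,d]$. Its members are congruent to $1$ modulo $tm$ and to $1+ta$ modulo $d$, so it is reduced exactly when $(1+ta,d)=1$. Lemma 3 now gives the estimate. It gives (3) as the mean from the first expansion, and (4) from the second. ∎

Taking $T$ to be the set of all positive integers proves **(i)** and **(ii)**. Taking $d=1$ shows that $\rho(T)$ exists for every $T$. In particular, all the means $\rho(a,d)$ exist.

## 3. Normalisation: proof of Theorem 2

For $t\in T$, the condition $(1+ta,d)=1$ is equivalent to $(1+\alpha a,d)=1$. So (1) and (4) give
$$J(T,a,d)=K\prod_{\ell\mid d}w_\ell(\alpha,a),$$
where $K$ depends on $T$ and $d$ but *not on $a$*.

Sum over $a$ modulo $d$. The order of each element lies in exactly one class, so the left side sums to $\rho(T)$. By the Chinese remainder theorem, the right side sums to $Kd\prod_{\ell\mid d}z_\ell(\alpha)$. Solving for $K$ proves the theorem. ∎

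## 4. Parts (iii)–(vii)

Let $D$ be any positive multiple of $\gamma(d)$. Apply Theorem 2 to the positive integers in each class modulo $D$, and add:
$$d\,\delta(a,d)=\sum_{\alpha\bmod D}\rho(\alpha,D)\prod_{\ell\mid d}\frac{w_\ell(\alpha,a)}{z_\ell(\alpha)}.\tag{7}$$

**Part (iii).** Take $D=\gamma(d)$. The right side of (7) then depends only on $a$ and $\gamma(d)$.

**Part (vii).** Take $D=d$. Insert (1) and the identity
$$d\prod_{\ell\mid d}z_\ell(\alpha)=\varphi(d)\prod_{\ell\mid d}\Big(1-\frac1{\ell(\ell-1)}\Big)\prod_{\ell\mid(\alpha,d)}\frac{\ell^2-1}{\ell^2-\ell-1},$$
which holds because $\frac{\ell^2-\ell-1}{\ell^2}=\big(1-\frac1\ell\big)\big(1-\frac1{\ell(\ell-1)}\big)$.

**Part (iv).** A positive integer $e$ divides the index of $y$ exactly when $e\mid p-1$ and $y^{(p-1)/e}=1$. Hence $\rho(p;0,e)$ is $1/e$ if $p\equiv1\pmod e$, and $0$ otherwise. Its mean is
$$\rho(0,e)=\frac1{e\,\varphi(e)}.\tag{8}$$
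Give each $\alpha\in\mathbb Z/d\mathbb Z$ the probability $\rho(\alpha,d)$, and write $\mathbb E$ for expectation on this finite space. Applied to the divisors $e$ of $\gamma(d)$, formula (8) says that the events $\ell\mid\alpha$, for $\ell\mid d$, are mutually independent with probabilities $1/(\ell(\ell-1))$. So the variables $z_\ell(\alpha)$ are independent, and
$$\mathbb E\,\frac1{z_\ell(\alpha)}=\frac1{\ell(\ell-1)}\cdot\frac{\ell^2}{\ell^2-1}+\frac{\ell^2-\ell-1}{\ell(\ell-1)}\cdot\frac{\ell^2}{\ell^2-\ell-1}=\frac{\ell^3}{(\ell-1)(\ell^2-1)}.\tag{9}$$
Since $w_\ell(\alpha,0)=1-1/\ell$, formula (7) with $D=d$ gives
$$d\,\delta(0,d)=\prod_{\ell\mid d}\Big(1-\frac1\ell\Big)\mathbb E\,\frac1{z_\ell(\alpha)}=\prod_{\ell\mid d}\frac{\ell^2}{\ell^2-1}.$$
In particular, $\delta(0,d)/\delta(0,2d)$ is $3/2$ for odd $d$ and $2$ for even $d$. The second assertion follows from $\delta(d,2d)=\delta(0,d)-\delta(0,2d)$.

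**Part (v).** By (iv), $\delta(0,2)=2/3$ and $\delta(1,2)=1/3$. By (iii), $\delta(a,2^s)=2^{1-s}\delta(a,2)$.

**Part (vi).** Take $D=d=q$. As $q\nmid a$, the weight $w_q(\alpha,a)$ is $0$ at $\alpha\equiv-1/a\pmod q$ and $1$ elsewhere. Thus (7) reads
$$q\,\delta(a,q)=\mathbb E\,\frac1{z_q(\alpha)}-\frac{q^2}{q^2-q-1}\,\rho\Big(-\frac1a,q\Big).$$
Insert (9) and divide by $q$. This completes the proof of Theorem 1. ∎

## 5. Two remarks

Neither remark is needed for the proof.

**The meaning of the constants.** Let $g$ generate $\mathbb F_p^*$. An element of index $t$ and order $n$ has the form $g^{tu}$ with $(n,u)=1$, and $1+tn=p$. Modulo a prime $\ell\ne p$, the point with coordinates $n,u$ therefore avoids the origin and the set $1+tn=0$. This leaves $\ell^2-1$ points of the plane $\mathbb F_\ell^2$ if $\ell\mid t$, and $\ell^2-\ell-1$ points otherwise. These are the numbers in (vi) and (vii). Theorem 2 says that, given the index, the order modulo $\ell$ is distributed on average like the first coordinate of a uniformly chosen remaining point.

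**A converse to (vii).** For squarefree $d$, each $\rho(\alpha,d)$ is a rational linear combination of the numbers $\delta(a,d)$. Indeed, the matrix in (7) with $D=d$ is the tensor product of the rational matrices $\big(w_\ell(\alpha,a)/z_\ell(\alpha)\big)_{\alpha,a\in\mathbb F_\ell}$, so it suffices to show that each of these is invertible. Suppose $\sum_a w_\ell(\alpha,a)v_a=0$ for all $\alpha$. Subtracting the equation for $\alpha\ne0$ from that for $\alpha=0$ gives $v_{-1/\alpha}=0$. The equation for $\alpha=0$ then gives $v_0=0$.
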